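# A short proof of Mira's theorem on overdetermined elliptic problems in disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mira proved that the natural overdetermined problem for a fully nonlinear elliptic equation on a simply connected planar domain has only the canonical solution, up to translation. We prove this with an integrating factor and one integration by parts. We use neither the local structure of solutions of elliptic equations nor the Poincaré–Hopf theorem. The proof also removes Mira's assumption that the solution extends across the boundary.

## 1. The theorem

Let $\mathcal V$ be an open convex set of symmetric $2\times2$ matrices. Let $F=F(z,p,M)$ be a $C^1$ function on $\mathbb R\times\mathbb R^2\times\mathcal V$ that is elliptic, meaning that the symmetric matrix $F_M$ is everywhere definite. Consider the equation
$$F(u,Du,D^2u)=0.\tag{1}$$
Following [M], a *canonical family* is a family of solutions $u_t:U_t\to\mathbb R$, $t\in\mathbb R$, such that:

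1. each $Du_t:U_t\to\mathbb R^2$ is an orientation preserving diffeomorphism;
2. each $(z,p)\in\mathbb R\times\mathbb R^2$ equals $(u_t(x),Du_t(x))$ for exactly one pair $(t,x)$;
3. the family is $C^1$.

Mira words the last condition as $C^1$ dependence on $t$. We understand it in the sense in which he uses it [M, beginning of §3]: the solution selected by condition 2, with its derivatives up to order two, depends in a $C^1$ way on $(z,p)$. The definitions in [GM, EM] are also phrased in terms of dependence on these data. Thus
$$D^2u_t=\Gamma(u_t,Du_t)\tag{2}$$
defines a $C^1$ map $\Gamma$ on $\mathbb R\times\mathbb R^2$. This map is the starting point of both his proof and ours. Its values are definite matrices, by condition 1.

Fix a member $u^0$ of the family whose zero set is a regular closed convex curve $\gamma=\partial\Omega_0$. Let $g\in C^1(\mathbb S^1)$ be given by $\partial u^0/\partial\nu=g(\nu)$ on $\gamma$. Throughout, $\nu$ is the inner unit normal and $\tau$ is the positively oriented unit tangent.

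**Theorem.** *Let $\Omega\subset\mathbb R^2$ be a bounded simply connected $C^2$ domain. Suppose that $u\in C^2(\overline\Omega)$ satisfies (1) on $\overline\Omega$ and that*
$$u=0,\qquad \frac{\partial u}{\partial\nu}=g(\nu)\qquad\text{on }\partial\Omega .$$

*(a) There is $a\in\mathbb R^2$ such that $\Omega=\Omega_0+a$ and $u=u^0(\,\cdot-a)$ on $\overline\Omega$.*

*(b) If $u$ is a $C^2$ solution of (1) on a domain $U\supset\overline\Omega$, then $u=u^0(\,\cdot-a)$ on all of $U$.*

### Previous results

Mira [M, Theorem 2.4] proved this for $F\in C^{1,\alpha}$, assuming the hypothesis of (b) also for (a). He remarked that this boundary assumption could probably be weakened. His is the only earlier proof that I know for general $F$.

That proof builds on Gálvez–Mira [GM] and studies the zeros of
$$\sigma=D^2u-\Gamma(u,Du).$$
Nirenberg's regularity theorem [N] gives $u\in C^3$. Bers' theorem on local expansions [B] then shows that the zeros are isolated unless $\sigma\equiv0$. An associated line field has negative index at each zero, including those on the boundary. Doubling the disk gives a contradiction with the Poincaré–Hopf theorem. Espinar and Mazet [EM] independently used this index method for $\Delta u+f(u)=0$ on surfaces. Gálvez, Mira and Tassi [GMT] extended it to smooth spheres satisfying a quasiconformal inequality, using the Bers–Nirenberg representation [BN].

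Two recent papers on the Lane–Emden equation [CLPZZ, LE] combine Mira's comparison of Hessians with complex analysis. The closest result to ours is [CLPZZ, Lemma 3.2]. It is a vanishing lemma for trace-free tensors with $|\operatorname{div}T|\le C|T|$ on convex $C^{3,\delta}$ domains, proved by multiplying by $z^2$ and reducing to the Cauchy–Riemann equations. The trace-free condition is special to equations whose principal part is the Laplacian.

### What is new

We keep Mira's $\sigma$ and his boundary identity, which we reprove, but we never examine the zeros of $\sigma$. We regard $\sigma$ as a complex one-form and multiply it by a function so that it becomes exact, and real along $\partial\Omega$. By Stokes' formula the determinant of the resulting form has integral zero. By ellipticity this determinant is negative wherever the form is nonzero. Hence the form vanishes.

This replaces the regularity theorem for $u$, Bers' theorem, the line fields, the interior and boundary index computations, the doubling, and the Poincaré–Hopf theorem. Apart from calculus, we need only basic facts about Sobolev spaces and the fact that the tangent of a simple closed curve turns once. The proof of (a) is in Sections 2 and 3. It involves no unique continuation, and it needs only $F\in C^1$ and $u\in C^2(\overline\Omega)$. Part (b) is proved in Section 4.

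The integrating factor is a version of the similarity principle of Carleman, Bers and Vekua [V, BN]; see [BBC] for exponents in $H^1$. We construct it directly from the Riesz representation theorem, using the conformal structure defined by the form itself.

## 2. A vanishing lemma

Identify $\mathbb R^2$ with $\mathbb C$, and two-forms with functions. A field $\eta$ of real $2\times2$ matrices is then the same thing as a complex one-form $\xi\mapsto\eta\xi$. We write $\eta=\eta_1+i\eta_2$, where the real forms $\eta_1,\eta_2$ are the rows of the matrix. Thus
$$\eta_1\wedge\eta_2=\det\eta,\qquad \det(\lambda\eta)=|\lambda|^2\det\eta\quad(\lambda\in\mathbb C).$$
Pointwise norms are Euclidean, and $c,C$ denote positive constants.

Let $\eta$ be a finite sum $\sum h_j\,dk_j$ with $h_j,k_j\in C^1(\overline\Omega,\mathbb C)$. Its distributional derivative $d\eta=\sum dh_j\wedge dk_j$ is continuous. By smooth approximation, the product rule and Stokes' formula hold for $\varphi\eta$ whenever $\varphi\in W^{1,1}(\Omega)$. We call $\eta$ a *saddle form* if
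$$\det\eta\le-c|\eta|^2\qquad\text{and}\qquad|d\eta|\le C|\eta|.\tag{3}$$
Multiplication by a nowhere vanishing function in $C^1(\overline\Omega,\mathbb C)$ preserves saddle forms.

We use two standard facts about a bounded simply connected $C^2$ domain $\Omega$.

* *Poincaré's lemma.* A closed one-form in $L^q(\Omega)$, $1<q<\infty$, is the differential of a function in $W^{1,q}(\Omega)$.
* *Exponential integrability* [T]. If $\rho\in H^1(\Omega)$, then $e^{|\rho|}\in L^q(\Omega)$ for all $q<\infty$.

(To prove the second, extend $\rho$ to $H^1_0$ of a disk. Sobolev's inequality $\|v\|_2\le\|Dv\|_1$, applied to $v=\rho^k$, gives inductively $\|\rho^k\|_2\le C\,k!\,\|D\rho\|_2^k$. So $e^{|\rho|}\in L^2$ if $\|D\rho\|_2<1$, which can be arranged by subtracting a smooth function. Now apply this to multiples of $\rho$.)

**Lemma.** *Let $\eta$ be a saddle form on a bounded simply connected $C^2$ domain $\Omega$.*

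*(i) There are real functions $\rho\in H^1(\Omega)$ and $\psi\in H^1_0(\Omega)$ such that*
$$e^{-\rho-i\psi}\eta=df,$$
*where $f=f_1+if_2\in W^{1,q}(\Omega)$ for all $q<\infty$.*

*(ii) If $\eta\tau$ is real on $\partial\Omega$, then $\eta\equiv0$.*

*Proof.* (i) Where $\eta\ne0$, the covectors $\eta_1,\eta_2$ form a basis. At such points define a real covector $\beta$ and a linear operator $*$ on real covectors by
$$d\eta=\beta\wedge\eta,\qquad *\eta_1=-\eta_2,\qquad *\eta_2=\eta_1.$$
Where $\eta=0$, let $\beta=0$ and let $*$ be the Euclidean Hodge star. At every point, and for every real covector $\alpha$, we then have
$$d\eta=\beta\wedge\eta,\qquad (*\alpha)\wedge\eta=-i\,\alpha\wedge\eta.\tag{4}$$

By (3), both singular values of $\eta$ are comparable to $|\eta|$. So at points where $\eta\neq0$, a covector $\alpha=b_1\eta_1+b_2\eta_2$ satisfies, with uniform constants,
$$\alpha\wedge*\alpha=|b|^2\,|\det\eta|\asymp|\alpha|^2,\qquad |\alpha\wedge\eta|=|b|\,|\det\eta|\asymp|\alpha|\,|\eta|.$$
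The second estimate and (3) show that $\beta$ is bounded. The first shows that the symmetric bilinear form $\int_\Omega d\varphi\wedge*d\psi$ is an inner product on real $H^1_0(\Omega)$, equivalent to the usual one. By the Riesz representation theorem there is $\psi\in H^1_0(\Omega)$ such that
$$\int_\Omega d\varphi\wedge(\beta+*d\psi)=0\qquad\text{for all }\varphi\in H^1_0(\Omega).$$
Thus $\beta+*d\psi$ is closed, so it equals $d\rho$ for some real $\rho\in H^1(\Omega)$. Put $w=\rho+i\psi$. By (4),
$$d\eta=(d\rho-*d\psi)\wedge\eta=dw\wedge\eta .$$
By exponential integrability, $e^{-w}$ lies in every $L^q$, $q<\infty$, and hence also in $W^{1,1}$. So $e^{-w}\eta$ is a closed form in every such $L^q$, and Poincaré's lemma gives $f$.

(ii) The function $f_1e^{-w}\in W^{1,1}(\Omega)$ has real trace, because $\psi\in H^1_0(\Omega)$. Stokes' formula gives
$$\int_{\partial\Omega}f_1e^{-w}\eta=\int_\Omega df_1\wedge df=i\int_\Omega e^{-2\rho}\det\eta .$$
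The left side is real and the right side is purely imaginary, so both vanish. By (3), $\eta\equiv0$. ∎

## 3. Proof of part (a)

Put $\Lambda=\Gamma(u,Du)\in C^1(\overline\Omega)$ and $\sigma=D^2u-\Lambda$. As a one-form,
$$\sigma=d(Du)-\Lambda e_1\,dx_1-\Lambda e_2\,dx_2,$$
where $e_1,e_2$ is the standard basis.

**Step 1: $\sigma$ is a saddle form.** We have $F(u,Du,D^2u)=0=F(u,Du,\Lambda)$. By Rolle's theorem, at each point $\operatorname{tr}(A\sigma)=0$, where $A=F_M(u,Du,\Lambda+s\sigma)$ for some $s\in(0,1)$. These matrices $A$ lie in a compact set of definite matrices. In an orthonormal basis in which $\sigma=\operatorname{diag}(\lambda_1,\lambda_2)$, we get $A_{11}\lambda_1+A_{22}\lambda_2=0$. Hence
$$|\sigma|^2=-\Big(\frac{A_{11}}{A_{22}}+\frac{A_{22}}{A_{11}}\Big)\det\sigma,$$
which gives the first inequality in (3).

Next, the chain rule gives
$$d\sigma=\partial_2\Lambda\,e_1-\partial_1\Lambda\,e_2=E(u,Du,D^2u),$$
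where $E(z,p,M)$ is continuous, affine in $M$, and determined by $\Gamma$ alone. The same formula holds with $u_t$ in place of $u$, and in that case $\sigma\equiv0$ by (2). So $E(z,p,\Gamma(z,p))=0$ for all $(z,p)$. Therefore
$$|d\sigma|=|E(u,Du,D^2u)-E(u,Du,\Lambda)|\le C|\sigma|.$$

**Step 2: the boundary condition.** Write $\nu=e^{i\theta}$ and $G(\theta)=g(e^{i\theta})e^{i\theta}$. Then $Du=G(\theta)$ on $\partial\Omega$, and $Du^0=G(\theta)$ on $\gamma$.

Given a point of $\partial\Omega$, take a point of $\gamma$ with the same normal. The values and gradients of $u$ and $u^0$ at these respective points agree, so the Hessian of $u^0$ there is $\Lambda$. Differentiating along the two curves gives
$$D^2u\,\tau=\kappa\,G'(\theta),\qquad \Lambda\tau=\kappa_0\,G'(\theta),$$
where $\kappa,\kappa_0$ are their curvatures. Put $N=\Lambda\tau\in C^1(\partial\Omega,\mathbb C)$. Since $\Lambda$ is definite, $\langle N,\tau\rangle\neq0$. In particular $\kappa_0\ne0$, and
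$$\sigma\tau=(\kappa/\kappa_0-1)N\in\mathbb R\,N\qquad\text{on }\partial\Omega.\tag{5}$$
Since $N$ is never perpendicular to $\tau$, it has the same winding number as $\tau$, namely $+1$.

**Step 3: $\sigma\equiv0$.** Suppose not. After a translation, $0\in\Omega$ and $S=\sigma(0)\ne0$. Then $\det S<0$, so $x\mapsto Sx$ has winding number $-1$ along $\partial\Omega$. We use a small modification of this map to cancel the winding of $N$.

Let $R(x)=Du(x)-Du(0)-D^2u(0)x=o(|x|)$. Choose a cutoff $\chi\in C_c^\infty(\Omega)$, with $0\le\chi\le1$ and $\chi=1$ near $0$, supported where $|R(x)|\le\frac12|Sx|$. Define a complex function $Y\in C^1(\overline\Omega)$ by
$$Y(x)=Sx+\chi(x)R(x).$$
Then $|Y|\ge c|x|$, and $Y=Sx$ on $\partial\Omega$. Near $0$ we have
$$dY-\sigma=\Lambda(x)-\Lambda(0)=O(|x|),$$
so $|dY-\sigma|\le C|Y|$ on all of $\overline\Omega$. Since $\sigma\wedge\sigma=0$,
$$|d(Y\sigma)|=|(dY-\sigma)\wedge\sigma+Y\,d\sigma|\le C|Y\sigma|.$$
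Thus $Y\sigma$ is a saddle form.

The complex product $YN$ has winding number $0$ along $\partial\Omega$. Hence $YN=e^h$ there, for a $C^1$ function $h$ that we extend to $\overline\Omega$. By (5), the saddle form $\eta=e^{-h}Y\sigma$ has $\eta\tau$ real on $\partial\Omega$. The Lemma gives $\eta\equiv0$. So $\sigma=0$ away from the origin, and by continuity $S=0$, a contradiction.

**Step 4: conclusion.** We now know that $D^2u=\Gamma(u,Du)$. Fix $x_*\in\partial\Omega$. As in Step 2, some translate $v=u^0(\,\cdot-a)$ has the same value and gradient as $u$ at $x_*$. Along any $C^1$ path $x(s)$ in $\overline\Omega$ starting at $x_*$, both $(u,Du)$ and $(v,Dv)$ solve
$$z'=\langle p,x'\rangle,\qquad p'=\Gamma(z,p)\,x'.$$
They therefore agree as long as the path stays in the domain of $v$. During that time $x(s)$ lies in the compact subset $(Dv)^{-1}(Du(\text{path}))$ of this domain, so the path never leaves it.

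Hence $u=v$ on $\overline\Omega$, and $\partial\Omega\subset v^{-1}(0)=\gamma+a$. Both sets are Jordan curves, so they coincide and $\Omega=\Omega_0+a$. ∎

## 4. Proof of part (b)

Step 4 applies equally to paths in $U$, so it suffices to prove that $\sigma=0$ on $U$. We know that $\sigma=0$ on $\Omega$, and $U$ is connected. It is therefore enough to show that $\sigma$ vanishes on a disk $B\Subset U$ whenever it vanishes on a smaller disk $B'\subset B$.

By Step 1 and part (i) of the Lemma, $e^{-w}\sigma=df$ on $B$. Here $f$ is bounded, and we may take $f=0$ on $B'$. Moreover
$$J:=df_2\wedge df_1\ge c|df|^2.$$
So $\bar f$ is quasiregular, and it is classical that $f$ must then vanish on $B$. Here is a direct proof, in the spirit of [OZ].

For $\varepsilon,\delta\in(0,1)$ put $m=|f|^2+\delta$ and $\alpha=m^{\varepsilon-1}(f_2\,df_1-f_1\,df_2)$. Then
$$d\alpha=2m^{\varepsilon-2}(\varepsilon|f|^2+\delta)J\ge2c\,\varepsilon\,m^{\varepsilon-1}|df|^2,\qquad|\alpha|\le m^{\varepsilon-1/2}|df|.$$
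For real $\chi\in C_c^\infty(B)$ we have $\int\chi^2d\alpha=-2\int\chi\,d\chi\wedge\alpha$. The chain rule and the Cauchy–Schwarz inequality now give
$$\|\chi\,d(m^{\varepsilon/2})\|_2\le\varepsilon\,\|\chi\,m^{(\varepsilon-1)/2}df\|_2\le c^{-1}\|m^{\varepsilon/2}d\chi\|_2 .$$
Thus $m^{\varepsilon/2}$ is bounded in $H^1_{\rm loc}(B)$, uniformly in $\varepsilon$ and $\delta$. Letting $\delta\to0$ and then $\varepsilon\to0$ shows that the indicator function of $\{f\ne0\}$ lies in $H^1_{\rm loc}(B)$. It is therefore constant almost everywhere, and it vanishes on $B'$. Hence $f=0$ and $\sigma=0$ on $B$. ∎
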